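\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\ii{{\mathrm i}}
\newcommand\vol{\mathrm{vol}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\Scal{\mathrm{Scal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Local obstructions for $G_2$-structures inducing Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bryant asked whether a calibrated $G_2$-structure with torsion $\tau\neq0$ can induce an
Einstein metric, even locally. We show that for such a structure the $1$-form $*(\tau^3)$
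is closed, and that its length satisfies an explicit elliptic equation on the leaves of the
resulting foliation. This gives a negative answer in several cases, with no assumption of
completeness or symmetry. The general question remains open. We also prove a pointwise
curvature inequality for cocalibrated $G_2$-structures, which excludes them on every open
subset of hyperbolic space and on every conformally compact $7$-manifold.
\end{abstract}

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is given by a positive $3$-form $\varphi$, which
determines a Riemannian metric $g$ and an orientation. It is \emph{calibrated} if
$d\varphi=0$ and \emph{cocalibrated} if $d*\varphi=0$. When both conditions hold, $\varphi$
is parallel and $g$ is Ricci-flat. The torsion of a calibrated structure is a $2$-form $\tau$.

Calibrated structures play the role that almost-K\"ahler structures have in even dimensions,
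and the counterpart of the Goldberg conjecture says that they are parallel as soon as $g$ is
Einstein. This was proved for compact manifolds by Bryant \cite{Bryant} and by Cleyton and
Ivanov \cite{CI}, for left-invariant structures on solvmanifolds by Fern\'andez, Fino and
Manero \cite{FFM}, and for complete manifolds by Payne \cite{Payne}. What is left is the local
problem, raised in \cite[Remark 12]{Bryant}. The Einstein equation is the case $\lambda=1/2$
of Bryant's $\lambda$-quadratic condition. Ball \cite{Ball} showed that this overdetermined
system is not involutive, and that for $\lambda=1/2$ it has no solutions with special torsion,
that is, with $\tau$ stabilized by $U(2)$ at every point.

We do not solve the local problem. What we obtain is a description of the geometry that a
counterexample would have, and a list of cases in which there is none.

In Section \ref{sec:cal} we show that, for an Einstein calibrated structure, $*(\tau^3)$ is
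closed. For generic $\lambda$ this follows from an identity of \cite{Bryant} that expresses
$*(\tau^3)$ as a multiple of $d|\tau|^2$, but that identity is empty for $\lambda=1/2$. Thus a
dense open subset of $M$ is foliated by hypersurfaces, and these turn out to be half-flat and
symplectic. Our main formula (Proposition \ref{prop:main}) is an elliptic equation for
$|\tau^3|$ \emph{on each single leaf}. In Theorem \ref{thm:cal} we deduce that $\varphi$ is
parallel if $|\tau^3|$ has a local maximum along one leaf with value above one seventh of its
algebraic upper bound, or if $\nabla{*(\tau^3)}$ commutes with the square of the endomorphism
$\tau$ on some open set. The closedness of $*(\tau^3)$ also gives a short common proof of the
results on calibrated structures in \cite{Bryant,CI,FFM,Payne} recalled above, in which
completeness is weakened to stochastic completeness.

For cocalibrated structures, it is shown in \cite{FFM} that a non-flat Einstein solvmanifold
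carries no compatible left-invariant one. On the other hand, Manero and Ugarte \cite{MU} found
an incomplete Einstein example with negative scalar curvature, so a local result must involve
more than the Ricci tensor. In Section \ref{sec:cocal} we prove an inequality that holds at
every point of every cocalibrated structure (Theorem \ref{thm:cocal}). It shows that the
sectional curvature is nowhere negative and strictly $3/4$-pinched. For the Einstein
solvmanifolds $H^7$ and $H^2\times H^5$ it gives the conclusion of \cite{FFM} locally and
without invariance.

\section{Preliminaries on Einstein calibrated $G_2$-structures}\label{sec:prel}

Manifolds are connected, and $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$ throughout
Sections \ref{sec:prel} and \ref{sec:cal}. We use the following facts from
\cite[Sections 2 and 4.6]{Bryant}. If $\varphi$ is calibrated, there is a unique $2$-form $\tau$
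with
\begin{equation}\label{eq:tau}
d*\varphi=\tau\wedge\varphi=-*\tau .
\end{equation}
One has $\Scal=-\frac12|\tau|^2$, and $g$ is Einstein if and only if
\begin{equation}\label{eq:einstein}
d\tau=\tfrac3{14}|\tau|^2\varphi+\tfrac12*(\tau\wedge\tau).
\end{equation}
If $g$ is Einstein and $\varphi$ is not parallel, then $|\tau|$ is a non-zero constant, and we
rescale so that
\[
|\tau|^2=14,\qquad \Ric=-g .
\]
We call such a structure \emph{normalized}.

At each point $\tau$ lies in a maximal torus of $\mathfrak g_2$. Hence there is an orthonormal
coframe $e^0,\dots,e^6$ such that, with
\[
z^i=e^{2i-1}+\ii e^{2i},\quad \omega_i=\tfrac{\ii}2z^i\wedge\bar z^i,\quad
\omega=\sum\omega_i,\quad \Omega=\rho+\ii\hat\rho=z^1\wedge z^2\wedge z^3,
\]
we have
\begin{equation}\label{eq:frame}
\varphi=e^0\wedge\omega+\rho,\qquad *\varphi=\tfrac12\omega^2-e^0\wedge\hat\rho,\qquad
\tau=\sum a_i\omega_i,
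\end{equation}
where $\sum a_i=0$ and $\sum a_i^2=14$. Put $p=a_1a_2a_3$. Replacing $e^0,z^i$ by
$-e^0,\bar z^i$ changes the signs of the $a_i$, so we may assume $p\geq0$. Then
\[
\xi:=\tfrac16*(\tau^3)=p\,e^0,\qquad \tfrac12*(\tau\wedge\tau)=e^0\wedge\sigma,\qquad
\sigma=\sum a_ja_k\,\omega_i .
\]
We write $V_i$ for the plane spanned by $e_{2i-1},e_{2i}$. Regarding $\tau$ as a
skew-symmetric endomorphism, we put $P=-\tau\circ\tau$. Thus $Pe_0=0$ and $P=a_i^2$ on $V_i$.

Let $d_i=a_j-a_k$ and $\delta=-d_1d_2d_3$. The $a_i$ are the roots of $x^3-7x-p$, which gives
\begin{equation}\label{eq:alg}
\begin{gathered}
a_i^3=7a_i+p,\quad a_ja_k=a_i^2-7,\quad d_i(3a_i^2-7)=\delta,\quad d_i^2=28-3a_i^2,\\
\sum d_i=\sum a_id_i=0,\quad \sum a_i^2d_i=\delta,\quad \sum d_i^2=42,\quad
\delta^2=1372-27p^2 .
\end{gathered}
\end{equation}
In particular $p^2\leq1372/27$, which is the bound $|\tau^3|^2\leq\frac23|\tau|^6$.

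\section{Calibrated $G_2$-structures}\label{sec:cal}

Up to Proposition \ref{prop:main}, $\varphi$ is a normalized Einstein calibrated structure. On
the open set $M_0=\{p>0\}$ the forms $e^0,\omega,\rho,\hat\rho,\sigma$ are smooth, and so is
\[
\eta=\sigma/p=\sum a_i^{-1}\omega_i .
\]

\begin{lemma}\label{lem:closed}
The set $M_0$ is dense, and $\dv\xi=28$, $d\xi=0$ on $M$. On each leaf $Y$ of the foliation
$\ker\xi$ of $M_0$,
\begin{equation}\label{eq:leaf}
d_Y\rho=0,\qquad d_Y(\omega^2)=0,\qquad d_Y\tau=3\rho,\qquad d_Y\eta=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau^2\wedge\varphi=-14\,\vol$ and $|\tau^2|^2=196$. So \eqref{eq:einstein} gives
$d(\tau^3)=3(-42+98)\vol$, as in \cite{Bryant}. This is $\dv\xi=28$, and it shows that $\xi$
vanishes on no open set.

Since $|\tau|$ is constant, \eqref{eq:einstein} also gives $d(e^0\wedge\sigma)=0$, and hence
$e^0\wedge de^0\wedge\sigma=0$ on $M_0$. There $\sigma$ is non-degenerate on $\ker e^0$, and in
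dimension six the product with a non-degenerate $2$-form is injective on $2$-forms. Therefore
$e^0\wedge de^0=0$. Locally, write $e^0=N\,ds$ with $N>0$, and put $f=Np$. Then
$ds\wedge f\eta$ is closed, so
\[
d_Y\eta=-d_Y\log f\wedge\eta .
\]
Restricting $d\varphi=0$, \eqref{eq:tau} and \eqref{eq:einstein} to a leaf, and using
$\tau\wedge\rho=0$, we get the first three equations in \eqref{eq:leaf}. By \eqref{eq:alg},
\[
\tfrac12\eta^2=\sum\frac{a_i}p\,\omega_j\wedge\omega_k,\qquad
\tau\wedge\eta=\sum\Big(\frac{7a_i}p-1\Big)\omega_j\wedge\omega_k ,
\]
so that $\frac12\omega^2=\frac72\eta^2-\tau\wedge\eta$. Differentiating along the leaf and using
$\rho\wedge\eta=0$, we find
\[
0=d_Y\log f\wedge(7\eta^2-\tau\wedge\eta)
 =d_Y\log f\wedge\sum\frac{a_i^3}p\,\omega_j\wedge\omega_k .
\]
No $a_i$ vanishes, so $d_Yf=0$. Thus $d_Y\eta=0$, and $\xi=f(s)\,ds$ is closed on $M_0$. By
density it is closed on $M$.
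\end{proof}

\begin{lemma}\label{lem:bochner}
With $\Delta=\dv\nabla$, the smooth function $p^2=|\xi|^2$ satisfies
\begin{equation}\label{eq:bochner}
\tfrac12\Delta p^2=|\nabla\xi|^2-p^2>61 .
\end{equation}
The open set $U=\{p>0,\ \delta\neq0\}$ is dense.
\end{lemma}

\begin{proof}
The equality is Bochner's formula for a closed $1$-form with constant divergence. Moreover
$|\nabla\xi|^2\geq28^2/7=112$ and $p^2<51$. Hence $p$ is constant on no open set, and the last
claim follows from \eqref{eq:alg}.
\end{proof}

On $U$ the numbers $a_i^2$ are distinct and non-zero, and the coframe \eqref{eq:frame} can
locally be chosen smooth. Write $\xi=dt$, and use the flow of $\partial_t=e_0/p$ to identify
nearby leaves. Then $\omega,\rho,\hat\rho,\tau,\eta$ become $t$-dependent forms on a fixed
piece of leaf. A dot will denote $p\,\partial_t$, and we set
\[
q=\dot p=dp(e_0),\qquad y=q/\delta .
\]
The $dt$-components of \eqref{eq:tau} and \eqref{eq:einstein} are the evolution equations
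\begin{align}
p\,d_Y(\hat\rho/p)&=\omega\wedge(\tau-\dot\omega),\label{eq:ev1}\\
\dot\tau&=3\omega+\sigma=\sum(a_i^2-4)\,\omega_i .\label{eq:ev2}
\end{align}
The first one is a variant of one of Hitchin's evolution equations for half-flat structures
\cite{Hitchin}.

A $2$-form on a leaf is the sum of a \emph{diagonal part}, which is a combination of the
$\omega_i$, and three \emph{blocks}, which lie in the spaces $V_i^*\wedge V_j^*$. Let
$\sum s_i\omega_i$ be the diagonal part of $\dot\omega$. Write its block in
$V_i^*\wedge V_j^*$ as $\kappa_k+\nu_k$, where $\kappa_k$ has type $(1,1)$ and $\nu_k$ has type
$(2,0)+(0,2)$.

\begin{lemma}\label{lem:dot}
Let $d_Y\log p=\sum(u_iz^i+\bar u_i\bar z^i)$. On $U$ we have
\begin{gather}
s_i=a_i-\frac{4+yd_i}{a_i},\qquad \sum s_i=\frac{28-q}p,\qquad
\nu_i=u_i\,\bar z^j\wedge\bar z^k+\bar u_i\,z^j\wedge z^k,\label{eq:s}\\
\dot\eta=\sum\beta_i\omega_i-\frac1p\sum a_i^2(\kappa_i+\nu_i),\qquad
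\beta_i=1-\frac{4+2yd_i}{a_i^2}.\label{eq:etadot}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $a_i^3=7a_i+p$ gives $\dot a_i=yd_i$. As $\omega_i$ is decomposable,
$\dot\omega_i$ is the sum of $s_i\omega_i$ and of components in the two blocks that involve
$V_i$. The diagonal part of \eqref{eq:ev2} is therefore $\dot a_i+a_is_i=a_i^2-4$. This gives
$s_i$ and $\beta_i=s_i/a_i-\dot a_i/a_i^2$, and $\sum s_i$ follows from $1/a_i=(a_i^2-7)/p$.

Let $\mu_i,\mu_j$ be the components of $\dot\omega_i,\dot\omega_j$ in $V_i^*\wedge V_j^*$. By
\eqref{eq:ev2}, $a_i\mu_i+a_j\mu_j=0$. So the corresponding block of $\dot\eta$ is
\[
\frac{\mu_i}{a_i}+\frac{\mu_j}{a_j}=\frac{a_i+a_j}{a_ia_j}(\mu_i+\mu_j)
=-\frac{a_k^2}p(\kappa_k+\nu_k).
\]
Finally, $d_Y\Omega$ has only components of types $(3,1)$ and $(2,2)$, and $d_Y\rho=0$ forces
the first to vanish. Hence $d_Y\hat\rho$ has type $(2,2)$, and the $(1,3)$-part of
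\eqref{eq:ev1} reads $\omega\wedge\dot\omega^{0,2}=\frac{\ii}2\sum u_iz^i\wedge\bar\Omega$. This
determines the $\nu_i$.
\end{proof}

\begin{proposition}\label{prop:main}
On each leaf of $U$, with the gradient and divergence of the induced metric,
\begin{equation}\label{eq:main}
p^2\dv_Y\big(P\,\nabla^Yp^{-2}\big)+\sum a_i^2|\kappa_i|^2
+\frac{168\,q^2}{1372-27p^2}-2q+8=0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\eta$ is closed on every leaf, so is $\partial_t\eta=\dot\eta/p$. By \eqref{eq:ev1},
\begin{equation}\label{eq:star}
p^2\,d_Y\big(p^{-2}\,\dot\eta\wedge\hat\rho\big)=\dot\eta\wedge\omega\wedge(\tau-\dot\omega).
\end{equation}
We evaluate both sides as multiples of $\vol_Y=\omega_1\wedge\omega_2\wedge\omega_3$. Put
$X=P\nabla^Yp$.

Forms of type $(1,1)$ have zero product with $\hat\rho$. From
$\bar z^j\wedge\bar z^k\wedge\Omega=4z^i\wedge\omega_j\wedge\omega_k$ we get
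\[
\nu_i\wedge\hat\rho=2(-\ii u_iz^i+\ii\bar u_i\bar z^i)\wedge\omega_j\wedge\omega_k
=2\,\iota_{X_i}\vol_Y,
\]
where $X_i$ is the $V_i$-component of $\nabla^Y\log p$. By \eqref{eq:etadot},
$\dot\eta\wedge\hat\rho=-2p^{-2}\iota_X\vol_Y$. So the left side of \eqref{eq:star} is
$-2p^2\dv_Y(p^{-4}X)$.

On the right side, the diagonal part and the three blocks do not interact. The coefficient of
$\omega_j\wedge\omega_k$ in $\omega\wedge(\tau-\dot\omega)$ is $c_i=-a_i-s_j-s_k$. Using
\eqref{eq:s} and $q=yd_i(3a_i^2-7)$, we obtain
\[
p\,c_i=-(4+yd_i)(a_i^2-7)-28+q=2a_i^2(yd_i-2).
\]
Thus, by \eqref{eq:alg}, the diagonal parts contribute
\[
\sum\beta_ic_i=\frac2p\sum(a_i^2-4-2yd_i)(yd_i-2)=\frac1p\big(2q-8-168y^2\big).
\]
On $V_i\oplus V_j$ the form $\kappa_k$ is anti-self-dual and $\nu_k$ is self-dual. So the
blocks contribute $\frac1p\sum a_k^2(|\nu_k|^2-|\kappa_k|^2)$. Here
$|\nu_k|^2=8|u_k|^2=2|X_k|^2$, whence $\sum a_k^2|\nu_k|^2=2p^{-2}dp(X)$. Multiplying
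\eqref{eq:star} by $p$, we arrive at
\[
-2p^3\dv_Y(p^{-4}X)-2p^{-2}dp(X)=2q-8-168y^2-\sum a_k^2|\kappa_k|^2 .
\]
The left side equals $-2p^2\dv_Y(p^{-3}X)=p^2\dv_Y(P\nabla^Yp^{-2})$, and
$y^2=q^2/(1372-27p^2)$.
\end{proof}

We can now prove the non-existence theorem. Its hypotheses are invariant under scaling.

\begin{theorem}\label{thm:cal}
Let $\varphi$ be a calibrated $G_2$-structure on a $7$-manifold $M$ whose metric $g$ is
Einstein, and not necessarily complete. Then $\varphi$ is parallel in each of the following
cases.
\begin{enumerate}
\item[(i)] $(M,g)$ is stochastically complete, or $|\tau^3|$ has a local maximum on $M$.
\item[(ii)] The restriction of $|\tau^3|$ to some leaf of $\ker{*(\tau^3)}$ has a local
maximum at a point where $|\tau^3|^2>\frac1{49}\cdot\frac23|\tau|^6$.
\item[(iii)] The endomorphisms $\nabla{*(\tau^3)}$ and $\tau\circ\tau$ commute on a non-empty
open set.
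\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is not parallel, and normalize it.

(i) By \eqref{eq:bochner} the bounded function $p^2$ has no local maximum. On a stochastically
complete manifold, every $C^2$ function $u$ that is bounded above satisfies
$\inf\Delta u\leq0$ \cite{PRS}. This also contradicts \eqref{eq:bochner}.

(ii) At the given point $p^2>28/27$. If $\delta=0$ there, then $p^2$ takes its largest possible
value, which is excluded by (i). So the point lies in $U$. There $p^{-2}$ has a local minimum
along the leaf, and the first two terms of \eqref{eq:main} are non-negative. The remaining
terms satisfy
\[
\frac{168q^2}{\delta^2}-2q+8\geq8-\frac{\delta^2}{168}=\frac{27p^2-28}{168}>0,
\]
a contradiction.

(iii) By Lemma \ref{lem:bochner} we may work in a small product neighbourhood in $U$ on which
$\nabla\xi$ commutes with $P$. Then $\nabla\xi$ preserves $\R e_0,V_1,V_2,V_3$. Now
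$\nabla\xi=\nabla dt$ satisfies $\nabla\xi(e_0,\cdot)=dp$, and it restricts to
$\frac p2\dot g$ on the leaves. Hence $p$ depends only on $t$, and by Lemma \ref{lem:dot} so do
$q,a_i,s_i,\beta_i$. Write
\[
\dot z^l=\sum_m(A_{lm}z^m+B_{lm}\bar z^m).
\]
For $l\neq m$, the vanishing of the mixed components of $\dot g$ and of $\dot\tau$ gives
\[
A_{lm}+\bar A_{ml}=0=a_lA_{lm}+a_m\bar A_{ml},\qquad B_{lm}+B_{ml}=0=a_lB_{lm}-a_mB_{ml}.
\]
As $a_l\neq\pm a_m$, the matrices $A$ and $B$ are diagonal. So $\dot\omega_i=s_i\omega_i$ and
$\kappa_i=0$. In particular each $d_Y\omega_i$ changes only by a positive factor depending on
$t$.

The closedness of $\eta$ and $\dot\eta$ gives
\[
\sum a_i^{-1}d_Y\omega_i=0,\qquad \sum\beta_i\,d_Y\omega_i=0 .
\]
These two relations are independent, since $\sum a_i^2\cdot a_i^{-1}=0$ whereas
$\sum a_i^2\beta_i=2$. Also $\sum a_i\,d_Y\omega_i=3\rho$. So at each point the forms
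$d_Y\omega_i$ span the line $\R\rho$, and this line does not depend on $t$. Therefore
$\dot\Omega$ has no $(2,1)$-part, that is, $B=0$.

It follows that $\nabla\xi$ has eigenvalue $q$ on $e_0$ and $ps_i/2$ on $V_i$, and that the
leaves have mean curvature $\sum s_i$. Then \eqref{eq:bochner} becomes
\[
p\dot q+q(28-q)=\tfrac12p^2\sum s_i^2-p^2 .
\]
From $ps_i=pa_i-(4+yd_i)a_ja_k$ and \eqref{eq:alg} we compute
\[
p^2\sum s_i^2=784-10p^2-56q+y^2(1372-9p^2).
\]
Hence $p\dot q=F(p^2,q)$, where
\[
F(x,q)=392-6x-56q+q^2+\frac{q^2(1372-9x)}{2(1372-27x)} .
\]
On the other hand, \eqref{eq:main} reduces to $84q^2=(q-4)\delta^2$. Thus $q>4$ and
\[
p^2=G(q),\qquad G(q)=\frac1{27}\Big(1372-\frac{84q^2}{q-4}\Big).
\]
Differentiating, we get $2pq=G'(q)\dot q$. So $q$ is not constant, and
\[
2q\,G(q)=G'(q)\,F(G(q),q)
\]
holds for all $q$ in an interval. It is therefore an identity between rational functions of
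$q$. But $G(8)=28/27$, $G'(8)=0$, and $F(28/27,8)$ is finite. This is a contradiction.
\end{proof}

\begin{remark}
A complete manifold with Ricci curvature bounded below is stochastically complete \cite{Yau},
and $|\tau^3|$ is constant for a left-invariant structure. So (i) contains the results on
Einstein calibrated structures of \cite{Bryant,CI,FFM,Payne} quoted in the Introduction. By
(ii), a counterexample must satisfy $|\tau^3|^2\leq\frac2{147}|\tau|^6$ on every compact leaf.
Case (iii) uses a computation at a single point together with the derivatives of the
equations, and needs no symmetry. It applies, for instance, when each point of an open set is
fixed by a group $\mathbb Z_2\times\mathbb Z_2$ of local automorphisms. Indeed, at a point of
$U$ such a group lies in the torus stabilizing $\tau$, and it acts on $\R e_0,V_1,V_2,V_3$ by
four different characters.
\end{remark}

\section{Cocalibrated $G_2$-structures}\label{sec:cocal}

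In this section $g$ need not be Einstein. Let $\mathcal R$ be its curvature operator on
$\Lambda^2$, normalized to be the identity on the unit sphere, and put
\[
\Ric^*(X,Y)=\langle\mathcal R(\iota_X\varphi),\iota_Y\varphi\rangle .
\]
Up to a constant factor this is the $*$-Ricci tensor of \cite{CI}. For a symmetric
endomorphism $h$, let
\[
(h\diamond\varphi)(X,Y,Z)=\varphi(hX,Y,Z)+\varphi(X,hY,Z)+\varphi(X,Y,hZ).
\]

A $G_2$-structure corresponds to a real unit spinor $\Psi$, with
$\varphi(X,Y,Z)=\pm\langle X\cdot Y\cdot Z\cdot\Psi,\Psi\rangle$ for orthonormal $X,Y,Z$. One
has $\nabla_X\Psi=\frac12A(X)\cdot\Psi$ for an endomorphism $A$, and $\varphi$ is cocalibrated
exactly when $A$ is symmetric (see \cite{ACFH,MS}). The next lemma is the totally
skew-symmetric part of the $G_2$-Bianchi identity of \cite{Karigiannis}. We include a proof to
fix the signs.

\begin{lemma}\label{lem:bianchi}
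If $\varphi$ is cocalibrated, then
\[
\sum_{\rm cyc}\varphi(AX,AY,Z)=(h\diamond\varphi)(X,Y,Z),\qquad
h=\tfrac12\big(\Ric+\Ric^*-\tfrac16\Scal\,g\big).
\]
\end{lemma}

\begin{proof}
The curvature of the spinor bundle is $-\frac12\mathcal R(X\wedge Y)\cdot\Psi$. Differentiating
the equation for $\Psi$, we get
\[
\big((\nabla_XA)Y-(\nabla_YA)X\big)\cdot\Psi
=\big(AX\wedge AY-\mathcal R(X\wedge Y)\big)\cdot\Psi .
\]
Take the inner product with $Z\cdot\Psi$ and sum cyclically. The left side gives zero, because
$A$ is symmetric. Hence $\sum_{\rm cyc}\varphi(AX,AY,Z)$ equals the $3$-form
\[
\alpha(X,Y,Z)=\sum_{\rm cyc}\langle\mathcal R(X\wedge Y),\iota_Z\varphi\rangle .
\]
In an orthonormal frame, with summation over repeated indices,
\[
\varphi_{abm}\varphi_{cdm}=g_{ac}g_{bd}-g_{ad}g_{bc}+(*\varphi)_{abcd}.
\]
Together with the first Bianchi identity, this gives $\tr\Ric^*=\frac12\Scal$ and
\[
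\tfrac12\alpha_{abc}\varphi_{dbc}=(\Ric^*+\Ric)_{ad},\qquad
\tfrac12(h\diamond\varphi)_{abc}\varphi_{dbc}=(2h+(\tr h)g)_{ad}.
\]
The two right sides agree, since $\tr h=\frac16\Scal$. This contraction with $\varphi$ is
injective on $3$-forms \cite[Section 2]{Bryant}, so $\alpha=h\diamond\varphi$.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $\R^7=W_1\oplus W_2$ be an orthogonal splitting, and let $\Xi$ be the sum of the components
of $\varphi$ in $\Lambda^3W_1^*$ and $\Lambda^3W_2^*$. There are $3$-planes
$\Pi_1,\dots,\Pi_m$, with $m\geq1$, such that for every symmetric $h$
\[
\langle h\diamond\varphi,\Xi\rangle=\sum_{l=1}^m\tr(h|_{\Pi_l}).
\]
\end{lemma}

\begin{proof}
We may assume $\dim W_1\leq3$. The group $G_2$ is transitive on orthonormal pairs. So if
$\dim W_1\leq2$, we may take $W_1$ to be $0$, $\R e_0$ or $V_1$ in the model \eqref{eq:frame}
for $\varphi$. Then $\Xi$ is a sum of seven, four or two of the monomials of $\varphi$. Each of
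these is the volume form of an associative plane $\Pi$, and its inner product with
$h\diamond\varphi$ is $\tr(h|_\Pi)$.

Let $\dim W_1=3$, with orthonormal basis $v_1,v_2,v_3$. Choose a unit vector $e_0$ orthogonal
to these vectors and to their three cross products. Then $W_1$ is Lagrangian in $e_0^\perp$ for
$\omega=\iota_{e_0}\varphi$. With $w_l=Jv_l$, where $J$ is the complex structure of
$e_0^\perp$, we have for some angle $\vartheta$
\[
\varphi=e^0\wedge\omega+\mathrm{Re}\Big(e^{\ii\vartheta}\bigwedge_{l=1}^3(v^l+\ii w^l)\Big),
\qquad \Xi=\cos\vartheta\,v^{123}+\sin\vartheta\,w^{123}.
\]
Put $f_l=\cos\vartheta\,v_l-\sin\vartheta\,w_l$. For cyclic $(i,j,k)$, the $1$-forms
$\varphi(\cdot,v_j,v_k)$ and $\varphi(\cdot,w_j,w_k)$ are dual to $f_i$ and $-f_i$. Therefore
$\langle h\diamond\varphi,\Xi\rangle=\sum\langle hf_l,f_l\rangle$, and the $f_l$ are
orthonormal.
\end{proof}

\begin{theorem}\label{thm:cocal}
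For any cocalibrated $G_2$-structure, at every point the sum of the three largest eigenvalues
of $\Ric+\Ric^*$ is at least $\frac12\Scal$. In particular, if the metric is Einstein, the sum
of the three largest eigenvalues of $\Ric^*$ is at least $\frac1{14}\Scal$.
\end{theorem}

\begin{proof}
Diagonalize $A$ in an orthonormal basis, with eigenvalues $t_a$. Let $W_1$ be spanned by the
eigenvectors with $t_a<0$, and $W_2$ by the others. By Lemma \ref{lem:bianchi},
\[
\langle h\diamond\varphi,\Xi\rangle=\sum(t_at_b+t_bt_c+t_ct_a)\,\varphi_{abc}^2 ,
\]
where the sum runs over the triples $a<b<c$ that lie entirely in $W_1$ or entirely in $W_2$.
Every term is non-negative. By Lemma \ref{lem:planes}, $h$ has non-negative trace on some
$3$-plane. So the sum of its three largest eigenvalues is non-negative, which is the claim.
\end{proof}

\begin{corollary}\label{cor:pinched}
Suppose that, at some point of a Riemannian $7$-manifold, all sectional curvatures lie in
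$[-c,-\mu c]$, with $c>0$ and $\mu>3/4$. Then no neighbourhood of that point carries a
cocalibrated $G_2$-structure inducing the metric. In particular there is no such structure on
any open subset of $H^7$, nor on any conformally compact $7$-manifold.
\end{corollary}

\begin{proof}
Scale so that $c=1$, and write $\mathcal R=-\frac{1+\mu}2\,\mathrm{Id}+\mathcal R'$. The
sectional curvatures of $\mathcal R'$ have absolute value at most $\epsilon=\frac{1-\mu}2$. By
Berger's inequality \cite{Berger}, its components with four distinct indices in an orthonormal
basis have absolute value at most $\frac43\epsilon$.

For a $3$-plane $\Pi$, consider the quantity
$\tr\big((\Ric+\Ric^*)|_\Pi\big)-\frac12\Scal$, which is linear in $\mathcal R$. Its value at
the identity is $27-21=6$. For a unit vector $X$, the form $\iota_X\varphi$ is a sum of three
mutually orthogonal unit simple $2$-forms. So $\mathcal R'$ contributes at most
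$3\epsilon+6\cdot\frac43\epsilon=11\epsilon$ to $\Ric^*(X,X)$. Moreover
$\tr(\Ric|_\Pi)-\frac12\Scal$ is the sum of three sectional curvatures in $\Pi$ minus six in
$\Pi^\perp$. The quantity is therefore at most
\[
-3(1+\mu)+33\epsilon+9\epsilon=18-24\mu<0
\]
for every $\Pi$, against Theorem \ref{thm:cocal}. Finally, the sectional curvatures of a
conformally compact metric tend to a common negative limit at each boundary point.
\end{proof}

\begin{example}
Give $H^2\times H^5$ the Einstein metric whose factors have curvatures $-1$ and $-\frac14$, so
that $\Scal=-7$. For any compatible $G_2$-structure we can choose the frame so that $V_1$ is
tangent to $H^2$. Then $\Ric^*$ is diagonal, with eigenvalue $-\frac32$ on $e_0$, $-\frac12$ on
$V_1$, and $-\frac14$ on $V_2\oplus V_3$. The three largest eigenvalues add up to
$-\frac34<\frac1{14}\Scal$. So no open subset of this Einstein solvmanifold carries a
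compatible cocalibrated $G_2$-structure, although its curvature is not pinched.
\end{example}

\end{document}
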